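\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\PDL}{\ensuremath{\mathsf{PDL}}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Qup}{Q_\uparrow}
\newcommand{\Qdn}{Q_\downarrow}
\newcommand{\dia}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Finite Satisfiability for Non-Regular \\ Propositional Dynamic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For propositional dynamic logic with the program $a^nb^n$, finite satisfiability
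is decidable and {\sc Tower}-complete. It becomes undecidable if one further
letter may interrupt the $a$'s, and so it is undecidable for visibly pushdown
programs. \\
{\it Keywords} dynamic logic, non-regular programs, finite satisfiability
\end{abstract}


\section{Introduction} \label{sec_intro}

\emph{Propositional dynamic logic} (\PDL) is the modal logic of regular
programs. It is decidable, and each of its satisfiable formulas has a finite
model~\cite{FL79}. Harel, Pnueli and Stavi~\cite{HPS83} found that adding a
single context-free program can make the logic undecidable. Not every such
program does. Koren and Pnueli~\cite{KP83} proved satisfiability decidable for
$\PDL[\Delta]$, the extension by
\[
  \Delta \ = \ \{\, a^n b^n \mid n \geq 1 \,\} \ .
\]
Their result was generalised by Harel and Raz~\cite{HR93}, and then by L\"oding,
Lutz and Serre~\cite{LLS07}, who admit all visibly pushdown
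programs~\cite{AM04} and show that satisfiability is {\sc 2ExpTime}-complete.
The models behind these results are infinite, and necessarily so, since
$\PDL[\Delta]$ already lacks the finite model property (see~\cite{HS96}).
Whether a formula has a finite model is thus a separate question.
Bednarczyk~\cite{Bed24} poses its decidability as an open problem, both for
visibly pushdown programs and for $\Delta$ alone. We settle the two cases, and
they come out differently. Let
\[
  \Lambda \ = \ \Delta \ \cup \ \{\, a^i c\, a^j b^{i+j} \mid i \geq 1,\ j \geq 0 \,\} \ .
\]
This language is visibly pushdown, with $a$ a call, $b$ a return and $c$ internal.

\begin{maintheorem} \label{thrm_main}
Finite satisfiability for $\PDL[\Delta]$ is decidable and {\sc Tower}-complete.
For $\PDL[\Lambda]$, and therefore for \PDL\ with visibly pushdown programs,
it is undecidable.
\end{maintheorem}

Here {\sc Tower} is the class of problems decidable within a tower of
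exponentials of elementary height, and completeness refers to elementary
reductions~\cite{Sch16}. In particular no elementary algorithm exists, in
contrast to the unrestricted problem.

The decision procedure resembles in outline the one by which B\'ar\'any and
Boja\'nczyk~\cite{BB12} treated guarded fixpoint logic: test whether an
alternating automaton accepts some finite template, and show separately that
every accepted template can be expanded to a finite model. We proceed in
three steps:
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[i.] formulas are translated into automata on finite graphs that
        compare the two ends of every $a^nb^n$-path;
  \item[ii.] such a graph is rebuilt from finite words, which record the remote
        past of a vertex modulo a period;
  \item[iii.] the words for which this succeeds are shown to form a regular
        language.
\end{enumerate}
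Step i.\ adapts the usual automata construction for \PDL~\cite{VW86}.
In~\cite{BB12} emptiness over finite graphs was available from~\cite{Boj02}.
Our automata have a non-regular acceptance condition, to which that theorem does
not apply, and steps ii.\ and iii.\ provide a replacement.

The earlier result closest to the negative half is due to L\"oding and
Repke~\cite{LR12}: it is undecidable whether a safety game defined by a visibly
pushdown automaton, or by a one-counter automaton, has a finite-state winning
strategy. We too exploit the forgetfulness of finite memory, but give a direct
reduction, in which the counter is both input-driven and limited to a single
turn. We do not classify other individual programs, such as the Dyck language.

\paragraph*{\bf Outline of the paper}
Section~\ref{sec_PDL} recalls the logic. Section~\ref{sec_automata} introduces
the automata and simplifies their emptiness problem, and
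Section~\ref{sec_tabloids} translates formulas into them.
Section~\ref{sec_alg} contains the algorithm and its correctness proof.
The two lower bounds are in Section~\ref{sec_lower}.


\section{Non-Regular Dynamic Logic} \label{sec_PDL}

Let $L$ be a language over a set of actions. Formulas and programs of $\PDL[L]$
are generated by
\[\begin{array}{rcl}
  \varphi & ::= & p \ \mid \ \lnot\varphi \ \mid \ \varphi \land \varphi'
                  \ \mid \ \dia{\pi}\varphi \\[0.3em]
  \pi     & ::= & \alpha \ \mid \ L \ \mid \ \varphi? \ \mid \ \pi;\pi'
                  \ \mid \ \pi \cup \pi' \ \mid \ \pi^*
\end{array}\]
where $p$ ranges over propositions and $\alpha$ over actions. A structure is a
directed graph with actions on its edges and sets of propositions on its nodes.
The program $L$ relates $x$ to $y$ if some path from $x$ to $y$ spells a word
of~$L$. Throughout, paths may repeat nodes. The other constructs have their usual
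meaning, and $[\pi]\varphi$ abbreviates $\lnot\dia{\pi}\lnot\varphi$.
It makes no difference whether $\Delta$ includes the empty word, since either
version can be defined from the other.

As an example, consider
\[
  p \ \land \ [a^*] \Big( \dia{a}\top \land [a]\lnot p \land [b^*]\dia{b}\top
     \land (p \to [\Delta]p) \land (\lnot p \to [\Delta]\lnot p) \Big) \ .
\]
To satisfy it, take an infinite $a$-path $x_0x_1\cdots$, hang an infinite
$b$-path from every $x_n$, and make $p$ true exactly $n$ steps below $x_n$.
In a finite model the $a$-path would have $x_i=x_j$ for some $0<i<j$.
A node $i$ steps below $x_i$ would then be a $\Delta$-successor of both $x_0$
and $x_{j-i}$, which disagree on $p$.

\paragraph*{Types}
Fix a formula $\varphi$ of $\PDL[\Delta]$ and a finite set $\Sigma$ of actions
containing $a,b,c$ and all actions of $\varphi$. For each subformula
$\dia{\pi}\psi$, convert the regular expression $\pi;\psi?$ into a
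nondeterministic word automaton whose transitions are labelled by actions,
by $\Delta$, or by tests of smaller subformulas. We take these automata to be
disjoint except for a common final state $\done$ without outgoing transitions,
and we call their states \emph{goals}. A \emph{run} for a goal $g$ from a node
$x$ is a sequence of transitions from $g$ to $\done$, together with an execution
of their labels in the structure starting at $x$. Thus $\dia{\pi}\psi$ holds
at $x$ iff its initial goal has a run from $x$.

A \emph{type} is a set $\tau$ of subformulas and goals that respects the Boolean
connectives, contains $\done$, contains $\dia{\pi}\psi$ iff it contains the
corresponding initial goal, and contains $g$ whenever there is a transition
$g \xrightarrow{\chi?} g'$ with $\chi,g' \in \tau$. We write
$g \Rightarrow_\tau g'$ if $g'$ can be reached from $g$ by zero or more tests of
formulas in $\tau$. For $\alpha \in \Sigma \cup \{\Delta\}$, a pair of types
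$(\tau,\tau')$ is \emph{$\alpha$-compatible} if $g \xrightarrow{\alpha} g'$ and
$g' \in \tau'$ imply $g \in \tau$. The \emph{true type} $\tau(x)$ of a node
consists of the subformulas it satisfies and the goals that have a run from it.
True types satisfy the hypotheses of the next lemma.

\begin{lemma} \label{lemma_types}
Let the nodes of a structure be labelled by types that agree with its
propositions. Suppose that
(a) for $\alpha \in \Sigma \cup \{\Delta\}$, nodes related by $\alpha$ have
$\alpha$-compatible labels, and
(b) every goal in the label of a node has a run from that node, with tests
evaluated according to the labels.
Then each node satisfies exactly the subformulas in its label.
\end{lemma}
\begin{proof}
We use induction on subformulas. The only case of interest is $\dia{\pi}\psi$,
where we may assume that the labels evaluate its tests correctly. If the formula
is in a label, then it is true by~(b). If it is true, follow a run backwards from
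$\done$. By~(a) and the closure of types under tests, each goal on the run is in
the label of its node.
\end{proof}


\section{Automata on finite graphs} \label{sec_automata}

A \emph{matching automaton} consists of a finite set of states $Q$, disjoint
subsets $\Qup$ and $\Qdn$ of \emph{rising} and \emph{falling} states, a family
$\delta(q)$ of subsets of $Q$ for each state $q$, a set $F \subseteq Q$, and a
relation $R \subseteq \Qup \times \Qdn$. Its inputs are finite directed graphs in
which every vertex $v$ is labelled by a state $\lambda(v)$. A vertex is rising or
falling if its label is. The graph is \emph{accepted} if
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[(A1)] for each $v$, the set of labels of its successors belongs to
        $\delta(\lambda(v))$;
  \item[(A2)] every cycle has a vertex with a label in $F$;
  \item[(A3)] $(\lambda(u_1),\lambda(z_1)) \in R$ for every path
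        $u_1 \cdots u_n z_n \cdots z_1$ in which $n \geq 1$, all $u_i$ are rising
        and all $z_i$ are falling.
\end{enumerate}
A state is \emph{realisable} if it occurs in some accepted graph.
In Section~\ref{sec_alg} we decide realisability using only the following
classical facts. Tuples of words of equal length are always read as single words
over the product alphabet.

\begin{theorem}[\cite{Buc62,CKS81,MH84}, see also \cite{GTW02}] \label{thrm_classical}
\quad
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[(a)] An alternating automaton on finite words can be converted into a
        deterministic one in elementary time.
  \item[(b)] Given an alternating B\"uchi automaton, one can compute in
        elementary time a finite automaton for the pairs $(e,t)$ such that
        $|e|=|t| \geq 1$ and $e\,t^\omega$ is accepted.
  \item[(c)] The winner of a B\"uchi game on a finite graph has a positional
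        winning strategy.
\end{enumerate}
\end{theorem}

Part (b) holds because, for an equivalent nondeterministic automaton, acceptance
of $e\,t^\omega$ depends only on the classes of $e$ and $t$ in B\"uchi's finite
congruence.

\paragraph*{Single-turn automata}
Call a pair of states $(q,q')$ \emph{inner} if $q$ is rising and $q'$ is rising
or falling, or if both are falling. The paths in (A3) use inner edges only.
An automaton is \emph{single-turn} if $(q,q')$ is inner whenever
$q' \in D \in \delta(q)$.

\begin{lemma} \label{lemma_turn}
Realisability can be decided in elementary time with an oracle for
realisability in single-turn automata with $2|Q|$ states.
\end{lemma}
\begin{proof}
Let $f_q$ be $1$ if $q \in F$ and $0$ otherwise. For $Y \subseteq X \subseteq Q$
we define a single-turn automaton $\calA[X,Y]$ with states $Q \times \{0,1\}$.
Its rising and falling states, $F$ and $R$ are inherited from the first
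component. The flag in the second component records whether $F$ has been visited.
Split each $D \in \delta(q)$ into the set $D^{\mathrm{in}}$ of those $q'$ with
$(q,q')$ inner and the remainder $D^{\mathrm{out}}$. We put
\[
  \{\, (q',\max(f,f_{q'})) \mid q' \in D^{\mathrm{in}} \,\}
\]
into $\delta(q,f)$ provided that $D^{\mathrm{out}} \subseteq X$ and, if $f=0$,
also $D^{\mathrm{out}} \subseteq Y$. We show that a state is realisable iff it
occurs in a list $q_1,\ldots,q_m$ of distinct states such that each
$(q_i,f_{q_i})$ is realisable in
$\calA_i = \calA[\{q_1,\ldots,q_m\},\{q_1,\ldots,q_{i-1}\}]$.

Given such a list, take disjoint graphs accepted by the $\calA_i$, the $i$-th one
having a vertex $r_i$ labelled $(q_i,f_{q_i})$. For each vertex choose a set $D$
from which its transition arose, and add an edge to $r_j$ for every
$q_j \in D^{\mathrm{out}}$. After erasing the flags, (A1) holds. So does (A3),
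because no new edge is inner. A cycle avoiding $F$ must use new edges, so it is a
concatenation of paths that start at some $r_i$, follow old edges, and take a new
edge to some $r_j$. Such a path has flag $0$ up to its last edge, whence $j<i$.
This cannot happen all around a cycle, and (A2) follows.

Conversely, take an accepted graph. Let $h(v)$ be the largest number of vertices
on a path from $v$ that avoids $F$. It is finite by (A2), and $h(v')<h(v)$ for
every edge $v \to v'$ with $\lambda(v) \notin F$. For each label $q$ that occurs,
choose a vertex $v_q$ with this label and least $h$. List the labels in
nondecreasing order of $h(v_q)$. For a given $i$, keep only the inner edges, take
the product with the flag, and restrict to the part reachable from
$(v_{q_i},f_{q_i})$. If $(v,0)$ is reachable, then every successor $v'$ of $v$
in the original graph has $h(v')<h(v_{q_i})$, so $\lambda(v')$ precedes $q_i$.
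This gives (A1) for $\calA_i$, and (A2) and (A3) are inherited.
\end{proof}

\paragraph*{Profiles}
For the rest of this section the automaton is single-turn. Let $\Gamma$ be the
power set of $\Qup$. Positions of words over $\Gamma$ are numbered from $0$, and
$\subseteq$ and $\cup$ apply letter by letter to words of equal length.

For $W \in \Gamma^\omega$, consider the following game on pairs $(p,i)$ with
$p$ falling. Player $\exists$ loses at once unless
$W(i) \times \{p\} \subseteq R$. Otherwise she chooses $D \in \delta(p)$, player
$\forall$ chooses $p' \in D$, and the game moves to $(p',i+1)$. A player who
cannot move loses, and $\exists$ wins an infinite play if it visits $F$
infinitely often. The \emph{profile} $\beta(W)$ is the set of those $p$ for which
she wins from $(p,0)$. Clearly
\begin{equation} \label{eq_anti}
  W \subseteq W' \quad \mbox{implies} \quad \beta(W) \supseteq \beta(W') \ .
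\end{equation}
For $\sigma \in \Gamma$ and $B \subseteq \Qdn$, let $\sigma \cdot B$ be the set
of falling $p$ such that $\sigma \times \{p\} \subseteq R$ and $D \subseteq B$
for some $D \in \delta(p)$. This set is monotone in $B$, and
\begin{equation} \label{eq_update}
  \beta(\sigma W) \ = \ \sigma \cdot \beta(W) \ .
\end{equation}
The game is the acceptance game of an alternating B\"uchi automaton. By
Theorem~\ref{thrm_classical}(b), the condition $\beta(e\,t^\omega)=B$ is
therefore an effectively regular property of $(e,t)$.

\paragraph*{Rising graphs}
In a finite graph with only rising vertices, the \emph{history} of a vertex $v$
is the word $W_v \in \Gamma^\omega$ whose $i$-th letter is the set of labels of
all vertices that reach $v$ by exactly $i$ edges. For every edge $v \to v'$ we
have
\begin{equation} \label{eq_edge}
  \{\lambda(v')\}\, W_v \ \subseteq \ W_{v'} \ .
\end{equation}
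The powers of the edge relation $E$ form a finite semigroup, so $E^P=E^{2P}$ for
arbitrarily large $P$. For any such $P$, all histories have the form
\begin{equation} \label{eq_period}
  W_v \ = \ e_v\, t_v^{\,\omega} \qquad \mbox{with } |e_v|=|t_v|=P \ .
\end{equation}
We speak of a \emph{sound rising graph} if (A2) holds and every vertex $v$ has a
set $D_v \in \delta(\lambda(v))$ such that $D_v \cap \Qup$ is the set of labels
of its successors and $D_v \cap \Qdn \subseteq \beta(W_v)$.

\begin{lemma} \label{lemma_rising}
In a single-turn automaton, a rising state is realisable iff it occurs in a
sound rising graph. A falling state is realisable iff it belongs to
$\beta(\emptyset^\omega)$. Any other state $q$ is realisable iff
$\emptyset \in \delta(q)$.
\end{lemma}
\begin{proof}
Condition (A3) says that $W_v(i) \times \{\lambda(z)\} \subseteq R$ whenever
$v$ is rising and $z$ is reached by $i$ edges from a falling successor of $v$,
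histories being taken in the rising part. In an accepted graph, $\exists$
therefore wins the game on $W_v$ from the label of any such successor by
following the graph. Here (A2) takes care of infinite plays. So the rising part
is sound. In the same way, all falling labels belong to
$\beta(\emptyset^\omega)$.

Now let $W$ be ultimately periodic and $p \in \beta(W)$. The game on $W$ becomes
finite once indices with equal suffixes of $W$ are identified. The positions
reachable from the root $(p,0)$ under a positional winning strategy form a finite
graph $H(W,p)$ of falling vertices. It satisfies (A1) and (A2), and
$W(i) \times \{\lambda(z)\} \subseteq R$ for all $z$ reached from the root by $i$
edges. Thus $H(\emptyset^\omega,p)$ realises any $p \in \beta(\emptyset^\omega)$.
A sound rising graph becomes an accepted graph if, for each $v$ and each
$p \in D_v \cap \Qdn$, we add an edge from $v$ to the root of a fresh copy of
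$H(W_v,p)$. The last assertion is immediate.
\end{proof}


\section{Tabloids} \label{sec_tabloids}

We associate with $\varphi$ a matching automaton $\calA_\varphi$. The graphs it
accepts serve as templates for finite models, and we borrow for them the name
\emph{tabloids} from~\cite{BB12}. Each vertex carries a type and takes part in
one run. Condition (A2) makes the runs terminate. Condition (A3) enforces
$\Delta$-compatibility and also checks that the $\Delta$-steps of runs are
balanced.

\paragraph*{The automaton}
A state $q$ consists of a type $\tau_q$, a type $\tau^-_q$ for its predecessors,
an incoming action $\alpha_q \in \Sigma$, a goal $g_q$, a bit telling whether
$q$ is \emph{new}, and one of the marks \emph{plain}, \emph{first}, \emph{up},
\emph{down}, \emph{last}. The marks first and up require $\alpha_q=a$, and the
marks down and last require $\alpha_q=b$. A state is rising if its action is $a$,
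falling if its action is $b$, and in $F$ if it is new.

Say that $q'$ \emph{takes up} a goal $g$ from a type $\tau$ if
$g \Rightarrow_\tau g_1$ for some transition $g_1 \xrightarrow{\alpha} g_{q'}$,
where either $\alpha=\alpha_{q'}$ and $q'$ is plain, or $\alpha=\Delta$ and $q'$
is marked first. Writing $\tau$ for $\tau_q$, we let $D \in \delta(q)$ if
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item[(D1)] for each $q' \in D$, we have $\tau^-_{q'}=\tau$ and
        $(\tau,\tau_{q'})$ is $\alpha_{q'}$-compatible;
  \item[(D2)] each goal $g \in \tau$ satisfies $g \Rightarrow_\tau \done$ or is
        taken up from $\tau$ by a member of $D$;
  \item[(D3)] if $q$ is plain or last, then $g_q \Rightarrow_\tau \done$ or $g_q$
        is taken up from $\tau$ by a member of $D$ that is not new;
  \item[(D4)] if $q$ is first, up or down, then $D$ has a member that is not new,
        has goal $g_q$, and is marked up, down or last, the mark up being
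        excluded when $q$ is marked down.
\end{enumerate}
Finally, $(q,q') \in R$ if $(\tau^-_q,\tau_{q'})$ is $\Delta$-compatible and the
pair of marks is neither (first, down) nor (up, last). The number of states is
exponential in $|\varphi|$.

\begin{proposition} \label{prop_tabloid}
The formula $\varphi$ has a finite model iff some state $q$ of $\calA_\varphi$
with $\varphi \in \tau_q$ is realisable.
\end{proposition}
\begin{proof}
\emph{A structure from a tabloid.} Label each edge by the action of its target
and read the propositions off the types. Hypothesis (a) of
Lemma~\ref{lemma_types} follows from (D1) and (A3). For (b), start with (D2) and
continue through the successors provided by (D3) and (D4). These are not new, so
by (A2) the process stops, and it can stop only by reaching $\done$. Each
$\Delta$-transition on the way is represented by a path
$u_1 \cdots u_n z_m \cdots z_1$, where $u_1$ is marked first, the other $u_i$ up,
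$z_1$ last and the other $z_i$ down. If $m>n$, then the first $2n$ vertices of
this path violate (A3) with the marks (first, down). If $m<n$, then its last $2m$
vertices violate (A3) with the marks (up, last). Hence $m=n$ and we have a run.

\emph{A tabloid from a structure.} Let $\varphi$ hold at $x_0$ in a finite
structure $\frakA$. For each node $x$ and goal $g \in \tau(x)$, fix a run and
expand its $\Delta$-steps to obtain a path $x,x_1,\ldots,x_\ell$ in $\frakA$.
Create a fresh copy $v_{x,g,i}$ of each $x_i$ with $1 \leq i \leq \ell$. Label it
by the true types of $x_i$ and of the preceding node, by the action between them,
and by the target goal of the transition being executed. Mark the copies within a
$\Delta$-step as in the previous paragraph and all others as plain. A copy is new
iff $i=1$. Add one more copy of $x_0$, plain, with type $\tau(x_0)$, action $c$
and goal $\done$. Draw edges from $v_{x,g,i}$ to $v_{x,g,i+1}$, and from every
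copy of $x$ to every $v_{x,g,1}$.

Condition (A1) holds by construction, and (A2) because every cycle enters some
$v_{x,g,1}$. Take a path $u_1 \cdots u_n z_n \cdots z_1$ as in (A3). Together
with the $a$-edge for which $u_1$ was created, it projects to an $a^nb^n$-path
of $\frakA$, and this gives the required compatibility. Suppose that $z_1$ is
marked down or last. Then it is the $j$-th falling vertex of a copied step
$a^hb^h$, for some $j \leq h$. All vertices of that step but the first have a
unique predecessor. Tracing the path backwards, we find that $n=j$ and that $u_1$
lies in the same step. So $u_1$ is marked first iff $j=h$ iff $z_1$ is marked
last, and neither forbidden pair occurs.
\end{proof}


\section{Algorithm for finite satisfiability} \label{sec_alg}

By Proposition~\ref{prop_tabloid} and Lemmas~\ref{lemma_turn}
and~\ref{lemma_rising}, it remains to decide whether a rising state $q_0$ of a
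single-turn automaton occurs in a sound rising graph. The idea is to cut paths
into blocks of a common, unknown length $P$. Of the blocks seen so far we retain
a single word of length $P$ that bounds them all from above, their
\emph{summary}.

\paragraph*{The block game}
A \emph{control} is a pair $s=(q,B)$ with $q \in \Qup$ and $B \subseteq \Qdn$.
In one round from $(q,B)$, player $\exists$ chooses $D \in \delta(q)$ with
$D \cap \Qdn \subseteq B$, player $\forall$ chooses a rising $q' \in D$, and the
control becomes $(q',\{q'\} \cdot B)$. A player who cannot move loses. If a play
completes $P$ rounds, with choices $q_1,\ldots,q_P$ by $\forall$, then its
\emph{record} is the word $e = \{q_P\} \cdots \{q_1\}$.

Let $Z$ be a set of pairs $(s,w)$, each consisting of a control and a word in
$\Gamma^+$. We put $(s,w)$ into $\Step(Z)$ if $\exists$ can play $P=|w|$ rounds
from $s$ without losing, in such a way that every record
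$e=\{q_P\} \cdots \{q_1\}$ contains a state of $F$ and has an \emph{answer}.
By this we mean words $t,w' \in \Gamma^P$ with
\begin{equation} \label{eq_answer}
  w \subseteq t \ , \qquad e \cup t \subseteq w' \ , \qquad
  \big( (q_P,\beta(e\,t^\omega)),\, w' \big) \in Z \ .
\end{equation}
The operator $\Step$ is monotone. Let $\Win$ be its greatest fixpoint, and let
$s_0$ be the control $(q_0,\beta(\{q_0\}\emptyset^\omega))$.

\begin{proposition} \label{prop_finite}
The state $q_0$ occurs in a sound rising graph iff $(s_0,w) \in \Win$ for some
word $w$ with $q_0 \in w(0)$.
\end{proposition}

\begin{proposition} \label{prop_regular}
For each control $s$ the language $\{ w \mid (s,w) \in \Win \}$ is regular.
An automaton for it can be computed within a tower of exponentials of height
$O(m)$, where $m$ is the number of controls.
\end{proposition}

The algorithm computes this automaton for $s_0$ and tests whether it accepts a
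word whose first letter contains $q_0$. Since $m$ is doubly exponential in
$|\varphi|$, finite satisfiability is in {\sc Tower}. We now prove the two
propositions.

\subsection{From an accepted word to a finite graph}

Let $(s_0,w_0) \in \Win$ with $q_0 \in w_0(0)$, and let $P=|w_0|$. For every pair
in $\Win=\Step(\Win)$ whose word has length $P$, fix a strategy and an answer to
each of its records. An \emph{anchor} is a triple $(e,t,w)$ of words in
$\Gamma^P$ such that $e(0)$ is a singleton $\{q\}$, $e \cup t \subseteq w$, and
$((q,\beta(e\,t^\omega)),w) \in \Win$. An anchor inherits the strategy of this
last pair. One anchor is $(\{q_0\}\emptyset^{P-1},\emptyset^P,w_0)$.

A vertex of our graph is an anchor $(e,t,w)$ together with a sequence
$q_1,\ldots,q_j$ of fewer than $P$ moves of $\forall$ against its strategy. Its
label is $q_j$, or the element of $e(0)$ if $j=0$. Let $D_v$ be the set that the
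strategy chooses next at the vertex $v$. For each rising $q' \in D_v$ there is an
edge from $v$ to the vertex obtained by appending $q'$. If appending $q'$
completes a record $e'$, with answer $t',w'$, then the edge leads instead to the
anchor $(e',t',w')$ with the empty sequence. In both cases the target is labelled
$q'$. The graph is finite and contains the label $q_0$. Every cycle contains the
states of a complete record, so (A2) holds.

With the vertex $v$ just described we associate the word
\[
  U_v \ = \ \{q_j\} \cdots \{q_1\}\, e\, t^\omega \ .
\]
\begin{claim}
$W_v \subseteq U_v$ for every vertex $v$.
\end{claim}
\begin{proof}
Every edge $v \to v'$ satisfies $\{\lambda(v')\}\,U_v \subseteq U_{v'}$. Within a
block this is an equality. At the end of a block it reads
$e' e\, t^\omega \subseteq e' (t')^\omega$, which holds because
$e \cup t \subseteq w \subseteq t'$. Now $W_v(0)=U_v(0)$, and $W_{v'}(i+1)$ is
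the union of $W_v(i)$ over the predecessors $v$ of $v'$. The claim follows by
induction on $i$.
\end{proof}

By~(\ref{eq_update}), the control reached at $v$ in the block game is
$(\lambda(v),\beta(U_v))$. Together with~(\ref{eq_anti}) this gives
$D_v \cap \Qdn \subseteq \beta(U_v) \subseteq \beta(W_v)$, so the graph is sound.

\subsection{From a finite graph to an accepted word}

Take a sound rising graph, and choose $P$ as in~(\ref{eq_period}) and larger than
the number of vertices. Let $w_v = e_v \cup t_v$ and
\[
  Z \ = \ \big\{\, ((\lambda(v),B),\, w_v) \ \big| \
            v \mbox{ a vertex},\ \beta(W_v) \subseteq B \subseteq \Qdn \,\big\} \ .
\]
\begin{claim}
$Z \subseteq \Step(Z)$.
\end{claim}
\begin{proof}
Starting at $v$, player $\exists$ follows the graph. At a vertex $u$ she chooses
$D_u$, and she then moves to a successor with the label chosen by $\forall$. By
(\ref{eq_anti}), (\ref{eq_update}) and~(\ref{eq_edge}), the second component of
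the control always contains $\beta(W_u)$, so her moves are legal. Suppose that a
play reaches $v'$ after $P$ rounds, with record $e$. The $P$ vertices it has
entered include a cycle, so $e$ contains a state of $F$.
Iterating~(\ref{eq_edge}) gives
\[
  e\, e_v\, t_v^{\,\omega} \ \subseteq \ e_{v'}\, t_{v'}^{\,\omega} \ .
\]
Comparing the first three blocks, we get $e \subseteq e_{v'}$ and
$w_v \subseteq t_{v'}$. Hence $e \cup t_{v'} \subseteq w_{v'}$ and
$\beta(e\,t_{v'}^{\,\omega}) \supseteq \beta(W_{v'})$. So $t_{v'},w_{v'}$ is an
answer.
\end{proof}

It follows that $Z \subseteq \Win$. If $\lambda(v)=q_0$, then $q_0 \in w_v(0)$
and $\{q_0\}\emptyset^\omega \subseteq W_v$, so $(s_0,w_v) \in Z$
by~(\ref{eq_anti}). This proves Proposition~\ref{prop_finite}.

\subsection{Computing the automaton}

A summary of length $P$ has room to grow a number of times proportional to $P$.
We show that $\exists$ can manage with at most $m$ enlargements, whatever $P$ is,
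by making each of them as large as she can afford.

Let $Z_0=\emptyset$. Put $(s,w)$ into $Z_{k+1}$ if there are a set $S$ of
controls containing $s$ and a word $w^* \supseteq w$ such that
\begin{equation} \label{eq_stage}
  S \times \{w^*\} \ \subseteq \ \Step\big( Z_k \cup (S \times \{w^*\}) \big) \ .
\end{equation}

\begin{lemma} \label{lemma_stages}
$\Win = Z_m$.
\end{lemma}
\begin{proof}
Write $S_w = \{ s \mid (s,w) \in \Win \}$. In~(\ref{eq_answer}) the word $w$
serves only as a lower bound, so $w \subseteq w'$ implies
$S_w \supseteq S_{w'}$.

If $Z_k \subseteq \Win$ and (\ref{eq_stage}) holds, then
$\Win \cup (S \times \{w^*\})$ is contained in its image under $\Step$, and hence
in $\Win$. So $S \subseteq S_{w^*} \subseteq S_w$ for all $w \subseteq w^*$.
By induction, every $Z_k$ is contained in $\Win$.

For the converse we prove by induction on $k$ that $|S_w| \leq k$ implies
$S_w \times \{w\} \subseteq Z_k$. For $k=0$ there is nothing to show. Suppose
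that $S=S_w$ has at most $k+1$ elements. Among the finitely many words
$w^* \supseteq w$ with $S_{w^*}=S$, choose a maximal one. Let $s \in S$. Then
$(s,w^*) \in \Step(\Win)$, and each answer that witnesses this leads to a pair
$(s',w') \in \Win$ with $w' \supseteq w^*$. If $w'=w^*$, then $s' \in S$.
Otherwise $S_{w'}$ is a proper subset of $S$, by maximality, and
$(s',w') \in Z_k$ by the induction hypothesis. Thus (\ref{eq_stage}) holds and
$S \times \{w\} \subseteq Z_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_regular}]
Suppose that we have an automaton for $\{ w \mid (s,w) \in Z_k \}$, for each
control $s$. Fix $S$. Consider the pairs $(e,w^*)$ such that $e$ is a word of
singletons, contains a state of $F$, and has an answer with respect to the
summary $w^*$ and the set $Z_k \cup (S \times \{w^*\})$. They form a regular
language. Indeed, the conditions~(\ref{eq_answer}) on $(e,w^*,t,w')$ are Boolean
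combinations of letterwise inclusions, the equality $w'=w^*$, the values of
$e(0)$ and $\beta(e\,t^\omega)$, and membership of $w'$ in the given languages.
It remains to project away $t$ and $w'$.

Take a deterministic automaton that reads such pairs from right to left, which is
the order in which the block game produces $e$. We simulate the game by an
alternating automaton reading $w^*$ from right to left. Its state consists of a
control and a state of the deterministic automaton. At each letter it chooses $D$
existentially and $q'$ universally, and it feeds $\{q'\}$ together with that
letter to the deterministic automaton, which decides acceptance at the end of the
word. Started in the control $s$, it accepts $w^*$ iff
$(s,w^*) \in \Step(Z_k \cup (S \times \{w^*\}))$.

By Theorem~\ref{thrm_classical}(a), the words $w^*$ satisfying~(\ref{eq_stage})
form a regular language. Closing downwards under $\subseteq$ and taking unions
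over $S$ yields automata for $Z_{k+1}$. Each stage costs a fixed number of
exponentials, and $m$ stages suffice by Lemma~\ref{lemma_stages}.
\end{proof}


\section{Lower bounds} \label{sec_lower}

Both reductions rest on one observation. Let a structure have $N$ nodes, put
$P=N!$, and let $x$ satisfy $[b^*]\dia{b}\top$. Fixing one $b$-successor for each
node that has any, we obtain a $b$-path $x=z_0,z_1,\ldots$ with
\begin{equation} \label{eq_descent}
  z_{r+P} = z_r \qquad \mbox{for all } r \geq P \ .
\end{equation}
We call it a \emph{periodic descent} from $x$. Remote ancestors of $x$ whose
distances from $x$ agree modulo $P$ impose their demands on the same node of this
path.

\subsection{Hardness for {\sc Tower}}

Satisfiability of monadic second-order logic on nonempty finite words is
{\sc Tower}-hard~\cite{Sto74,Sch16}. Treat letters and first-order variables as
sets, pass to prenex form, and convert the matrix into an automaton. This is an
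elementary reduction to the following problem. Given quantifiers
$\mathsf{Q}_1,\ldots,\mathsf{Q}_k$ and a deterministic automaton $\calM$ over
$\{0,1\}^k$ that reads from right to left, is there an $n \geq 1$ such that
\begin{equation} \label{eq_qbf}
  \mathsf{Q}_1 X_1 \in \{0,1\}^n \ \cdots \ \mathsf{Q}_k X_k \in \{0,1\}^n \ : \
  \calM \mbox{ accepts } (X_1,\ldots,X_k) \ ?
\end{equation}

We use propositions to give each node a marker bit, data bits $p_1,\ldots,p_k$,
a state of $\calM$, and a \emph{phase}, which is $(i,\mathrm{idle})$ with
$0 \leq i \leq k$ or $(i,\mathrm{busy})$ with $1 \leq i \leq k$. The following
conditions are expressed by a formula of $\PDL[\Delta]$ that can be computed in
elementary time.
\begin{enumerate} \setlength{\itemsep}{-0.1em}
  \item The root is marked and has phase $(0,\mathrm{idle})$. Every node
        reachable by $a^*b^*$ has a $b$-successor.
  \item Every node reachable by $a^*$, say of phase $(i,f)$, does at least one
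        of two things. It \emph{continues}: it has an unmarked $a$-successor of
        phase $(i,f)$. Or it \emph{restarts}: it has a marked $a$-successor of
        phase $(i,\mathrm{idle})$ and, if $i<k$, one of phase
        $(i+1,\mathrm{busy})$. Whenever a successor of phase $(j,\mathrm{busy})$
        is required and $\mathsf{Q}_j$ is universal, one is required for each
        value of $p_j$.
  \item Every node reachable by $a^*$ agrees with all its $\Delta$-successors on
        the marker and, if its phase is $(i,\mathrm{busy})$, on $p_i$.
  \item Let $z$ be reachable by $a^*b^+$. If $z$ is marked, then its state is
        accepting. The state of any $b$-successor $z'$ of $z$ is obtained by
        reading the data bits of $z'$, from the initial state if $z$ is marked
        and from the state of $z$ otherwise.
\end{enumerate}

\begin{claim}
The formula has a finite model iff (\ref{eq_qbf}) holds for some $n \geq 1$.
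\end{claim}
\begin{proof}
Let (\ref{eq_qbf}) hold for $n$. Fix Skolem functions for the existential
quantifiers, and call a tuple $\bar X$ \emph{conforming} if it obeys them. We
build a model with two kinds of nodes. Each node has a position $j \in \Int_n$
and is marked iff $j=0$.

An \emph{upper} node consists of a position $j$, a phase, and an initial part of
a conforming tuple. In phase $(i,\mathrm{idle})$ this part is $X_1,\ldots,X_i$.
In phase $(i,\mathrm{busy})$ it is $X_1,\ldots,X_{i-1}$ and
$X_i(0),\ldots,X_i(j)$, and $p_i$ has the value $X_i(j)$. The $a$-edges increase
the position and extend the stored part as required by condition~2, restarting
when $j=n-1$ and continuing otherwise.

A \emph{lower} node is a pair $(j,\bar X)$ with $\bar X$ conforming. Its data
bits are $\bar X(j)$, its state is that of $\calM$ after reading
$\bar X(n-1),\ldots,\bar X(j)$, and its only edge is a $b$-edge to
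$(j-1,\bar X)$. An upper node at position $j$ has a $b$-edge to $(j-1,\bar X)$
for one conforming $\bar X$ that extends its stored part. Every $\Delta$-path
from such a node thus ends in some $(j,\bar X)$ with $\bar X$ extending its
stored part, which gives condition~3. The other conditions hold by construction,
since $\calM$ accepts every conforming tuple.

Conversely, take a finite model and let $P$ be as in~(\ref{eq_descent}). Given an
$a$-path $x_0,\ldots,x_\ell$ from the root, take a periodic descent from $x_\ell$
and let $y_j=z_r$ for any $r \geq P$ congruent to $\ell-j$ modulo $P$. Then
\begin{equation} \label{eq_y}
  y_{j+P}=y_j \ , \qquad y_j \xrightarrow{\,b\,} y_{j-1} \ , \qquad
  x_j \xrightarrow{\,\Delta\,} y_j \ \mbox{ for } j \leq \ell-P \ .
\end{equation}
Every $a$-path from the root can be prolonged, so by condition~3 its markers are
periodic with period $P$. Fix a path $x_0,\ldots,x_{P-1}$ in phase
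$(0,\mathrm{idle})$. It determines the markers on all of its extensions, and so
determines at each step whether the path continues or restarts. Let $n \leq P$ be
the least positive marked position.

Suppose that (\ref{eq_qbf}) fails for this $n$. For $i=1,\ldots,k$ in turn,
extend the path so that it is in phase $(i,\mathrm{busy})$ at positions
$iP,\ldots,iP+n-1$, and in phase $(i,\mathrm{idle})$ at the remaining positions
before $(i+1)P$. Let $X_i$ consist of the values of $p_i$ at the busy positions.
If $\mathsf{Q}_i$ is universal, then we can choose $X_i$, and we choose it so
that the rest of~(\ref{eq_qbf}) stays false. If $\mathsf{Q}_i$ is existential,
the rest stays false whatever $X_i$ is. Hence $\calM$ rejects the resulting tuple
$\bar X$.

Prolong the path by $P$ more steps and apply~(\ref{eq_y}). By condition~3, the
data bits of $y_j$ are $\bar X(j)$ for $0 \leq j<n$, and among $y_0,\ldots,y_n$
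exactly $y_0$ and $y_n$ are marked. By condition~4, the state of $y_0$ is the
state of $\calM$ after reading $\bar X$, and it is accepting. This is a
contradiction.
\end{proof}

\subsection{Undecidability}

With $\Delta$, all pending demands lapse at the same moment. Between such moments
summaries can only grow, and this is what Lemma~\ref{lemma_stages} uses. With
$\Lambda$, a demand survives one $c$ and lapses at the second. Each row of a grid
can then be compared with the next one and afterwards forgotten.

Given a finite set of tiles $T$ and relations $H,V \subseteq T \times T$, a
\emph{periodic tiling} is a map $\theta : \Int_n \times \Int_m \to T$, for some
$n,m \geq 1$, such that $(\theta(j,k),\theta(j+1,k)) \in H$ and
$(\theta(j,k),\theta(j,k+1)) \in V$ for all $j,k$. Whether one exists is
undecidable~\cite{GK72}.

We use propositions to give each node a parity $i \in \{0,1\}$ and two tiles
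$t^0,t^1$, of which $t^i$ is its \emph{own} tile. A formula of $\PDL[\Lambda]$
states the following of every node reachable by $(a \cup c)^*$, with parity $i$
and own tile $t$.
\begin{enumerate} \setlength{\itemsep}{-0.2em}
  \item It has an $a$-successor of parity $i$ whose own tile $t'$ satisfies
        $(t,t') \in H$, and a $c$-successor of parity $1-i$.
  \item It satisfies $[b^*]\dia{b}\top$, and all its $b^+$-successors have
        $(t^{1-i},t^i) \in V$.
  \item All its $\Lambda$-successors have $t^i=t$.
\end{enumerate}

\begin{claim}
The formula has a finite model iff there is a periodic tiling.
\end{claim}
\begin{proof}
Let $\theta$ be a periodic tiling. Doubling $m$ if necessary, assume that it is
even. For each $(j,k)$ take two nodes $(j,k)$ and $(j,k)'$. Both have parity
$i = k \bmod 2$ and tiles $t^i=\theta(j,k)$ and $t^{1-i}=\theta(j,k-1)$. From
$(j,k)$ draw an $a$-edge to $(j+1,k)$ and a $c$-edge to $(j,k+1)$. From both
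$(j,k)$ and $(j,k)'$ draw a $b$-edge to $(j-1,k)'$. The $\Lambda$-successors of
$(j,k)$ are $(j,k)'$ and $(j,k+1)'$, and each of them has $t^i=\theta(j,k)$.
So the formula holds at $(0,0)$.

Conversely, take a finite model and let $P$ be as in~(\ref{eq_descent}).
Using condition~1, start at the root and build $a$-paths
$x^k_0,\ldots,x^k_{2P}$ for $k=0,1,\ldots$, of alternating parity, with a
$c$-edge from $x^k_{2P}$ to $x^{k+1}_0$. For $0 \leq j \leq P$ let $\theta(j,k)$
be the own tile of $x^k_j$. Consecutive tiles in each row are $H$-related.

Fix $k$ and take a periodic descent from $x^{k+1}_{2P}$. For $0 \leq j \leq P$,
the node $z_{2P-j}=z_{4P-j}$ is a $\Lambda$-successor of both $x^{k+1}_j$ and
$x^k_j$, by the words
\[
  a^{2P-j}\, b^{2P-j} \qquad \mbox{and} \qquad a^{2P-j}\, c\, a^{2P}\, b^{4P-j} \ .
\]
Conditions 2 and~3 give $(\theta(j,k),\theta(j,k+1)) \in V$. Since
$z_{2P}=z_P$, condition~3 also gives $\theta(0,k)=\theta(P,k)$. We have thus
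tiled an infinite cylinder of circumference $P$. Two of its rows coincide, and
the part between them yields a periodic tiling.
\end{proof}

\noindent
Together with the algorithm of Section~\ref{sec_alg}, the two reductions
establish Main Theorem~\ref{thrm_main}.


\end{document}
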